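\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oE}{\overline{E}}
\newcommand{\Xv}{X^{\mathrm{v}}}
\newcommand{\Pb}{\Pi^{\mathrm{bd}}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
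\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\rec}{rec}

\title[Extension from monodromy in codimension one]{On extension of overconvergent log isocrystals from monodromy in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kasaura extended overconvergent log isocrystals across the boundary of a log smooth variety whose log structure splits into a vertical and a horizontal part, under a monodromy condition at every boundary point. We prove an extension theorem for all fine log smooth varieties, with a monodromy condition only in codimension one. The extension is reflexive on the normalization, and its local freeness is governed by explicit elements of toric class groups. For example, on saturated log smooth varieties, unipotence in codimension one forces a locally free extension with nilpotent residues exactly when these groups have no torsion prime to $p$.
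\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$, with ring of integers $\V$ and residue field $k$ of characteristic $p>0$. We fix a fine log structure $N\to\V$ which is trivial on the generic fibre.

Kedlaya \cite[Theorem 6.4.5]{Ked} showed that an overconvergent isocrystal with unipotent monodromy along a simple normal crossing divisor extends to a convergent log isocrystal. Shiho \cite[Theorem 3.16]{Shi} allowed exponents in subsets of $\Z_p$ with non-integer, non-Liouville differences, and Di Proietto \cite{DP} treated semistable varieties. As for Deligne's canonical extension \cite{Del}, the hypothesis of these theorems concerns only the generic points of the boundary.

We recall the theorem of Kasaura \cite[\S3.5]{Kas}, which is the most general result known to us. Let $(\oX,\cM_0\oplus\cM_1)$ be log smooth over $(\Spec k,N)$. Assume that $N$ maps to $\cM_0$, that the maps $N\to\overline{\cM}_{0,x}$ are injective and vertical with torsion-free cokernel on groups, and that the groups $\overline{\cM}_{1,x}^{\gp}$ are torsion-free. Then, for a suitable sheaf $\cS$ of exponents, locally free convergent log isocrystals with exponents in $\cS$ correspond to overconvergent log isocrystals on the trivial locus of $\cM_1$ which are $\cS$-unipotent at \emph{every} point. Kasaura also shows, on a quadric cone, that codimension one does not suffice for this conclusion.

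In this paper, $(\oX,\cM)$ is an arbitrary fine log smooth variety over $(\Spec k,N)$. Let $H_x$ be the quotient of $\overline{\cM}_x$ by the face generated by $N$, and let $X$ be any open subset containing the vertical locus $\Xv=\{x\mid H_x=0\}$. Our results are the following (Theorem \ref{main} and Corollaries \ref{sharp} and \ref{robba}).
\begin{enumerate}
\item Shiho's monodromy condition at the boundary points of codimension one is necessary and sufficient for the existence of a canonical extension from $X$ to $\oX$. This gives an equivalence of categories, where local freeness is replaced by reflexivity on the normalization. No further condition on $\cM$ is needed.
\item The condition in codimension one implies that the isocrystal has joint exponents at every boundary point $x$. Each of them defines an element of the class group $\Cl(H_x)$. If the $H_x$ are saturated, the extension is locally free if and only if these elements vanish.
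\item An equivalence for locally free objects holds as soon as the $H_x$ are semi-saturated, and this hypothesis cannot be omitted. It contains Kasaura's theorem, and needs neither the splitting nor the conditions on $\cM_0$. We determine exactly when codimension one suffices in it. For nilpotent residues the condition is that the groups $\Cl(H_x)$ have no torsion prime to $p$.
\end{enumerate}
We keep the assumptions of \cite{Kas} on the base and on differences of exponents.

Without a splitting, an irreducible component of $\oX$ may meet the boundary only in codimension two, so the monodromy condition has to be carried from one component to another. We do this on the generic fibre of a lift, which lies over a polyhedron $\Pi$. The isocrystal is given near the bounded faces of $\Pi$, and the hypothesis concerns the unbounded edges. Convexity spreads the hypothesis over the faces, and we then extend along one ray at a time.

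Our main tools are polynomial projectors and Hadamard-type convexity. Their use for this problem goes back to \cite[\S3]{Ked} and \cite[\S2]{Shi}. The local form of the extension, a graded module over a monoid algebra, is modelled on Ogus's complex theory \cite{Og}. See also Achinger \cite{Ach}, who constructs complex canonical extensions along a free direct summand of the log structure. Related Fuchs theorems on polyannuli are due to Gachet \cite{Gac} and Wang \cite{Wan}.

The paper is organized as follows. In Section 1 we introduce class groups and polyhedral models. Section 2 contains the local theory: unipotence in \S2.3, generization in \S2.4, and the extension and transfer theorem in \S2.5. In Section 3 we define the monodromy conditions and prove the main theorem.

\subsection{Conventions}
\begin{enumerate}
\item $\pi$ is a uniformizer and $v$ is the additive valuation, with $v(K^\times)\subseteq\Q$. The monoid $N$ is fine and sharp, and $\alpha:N\to\V\setminus\{0\}$ sends non-zero elements to non-units.
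\item A subset of $\Z_p$ is \emph{admissible} if no difference $a$ of two of its elements is a non-zero integer or a $p$-adic Liouville number. Thus $\max_{1\le j\le l}|a\pm j|^{-1}\le e^{o(l)}$.
\item Polyhedra are rational. We write $\ri$ for the relative interior and $\rec$ for the recession cone. A \emph{ray} of a cone is the primitive generator of a one-dimensional face.
\item We use the Berkovich points and topology of rigid spaces. A strict neighbourhood of the tube of an open subscheme is then a neighbourhood in the usual sense. Smooth and \'etale have their rigid analytic meaning.
\item We use these standard facts freely. A coherent module with integrable connection on a smooth space is locally free. Submodules of finite modules over affinoid algebras are closed. A section of a coherent module which vanishes on an analytic domain vanishes near it. Coherent modules on quasi-Stein spaces are generated by global sections \cite{Kie}. On a normal space, sections of a reflexive module extend across analytic subsets of codimension at least two \cite{Lut}.
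\end{enumerate}

\section{Preliminaries}

\subsection{Monoids}\label{monoids}

Let $H$ be a fine sharp monoid. Let $L_H$ be $H^{\gp}$ modulo torsion, and let $r$ run over the rays of the cone $\Hom(H,\R_{\ge0})$. Put
\[\widetilde H=\{m\in L_H\mid \langle m,r\rangle\ge0\text{ for all }r\},\qquad
\Cl(H)=\operatorname{Coker}\Bigl(L_H\to\prod_r\Z\Bigr).\]
Following \cite[\S1.1]{Kas}, $H$ is \emph{semi-saturated} if $(H/F)^{\gp}$ is torsion-free for every face $F$. Saturated monoids are semi-saturated.

\begin{defn}
Suppose that an admissible set $\Sigma_r$ is given for each ray. A \emph{weight} is an element $\lambda\in L_H\otimes\Q_p$ with $\langle\lambda,r\rangle\in\Sigma_r+\Z$ for all $r$. Let $n_r(\lambda)$ be the unique integer with $\langle\lambda,r\rangle+n_r(\lambda)\in\Sigma_r$. Let $c(\lambda)\in\Cl(H)$ be the class of $(n_r(\lambda))_r$, which depends only on $\lambda$ modulo $L_H$. Let $I_\lambda\subseteq K[L_H]$ be the span of the monomials $t^m$ with $\langle m,r\rangle\ge n_r(\lambda)$ for all $r$.
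\end{defn}

\begin{lem}\label{class}
\begin{enumerate}
\item $I_\lambda$ is a finite reflexive $K[\widetilde H]$-module of rank one. It is free at the torus-fixed point if and only if $c(\lambda)=0$. In this case $I_{\lambda+m}=K[\widetilde H]$ for some $m\in L_H$.
\item If the $\Sigma_r$ are finite, there are finitely many weights modulo $L_H$.
\item If all $\Sigma_r=\{0\}$, then $c$ identifies the weights in $L_H\otimes\Z_p$, modulo $L_H$, with the prime-to-$p$ torsion of $\Cl(H)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) is the usual description of invariant Weil divisors on an affine toric variety \cite[\S\S3.3--3.4]{Ful}. Let $L'$ be the group of elements of $L_H\otimes\Q_p$ with integer values on all rays. Then $L'/L_H$ is the torsion subgroup of $\Cl(H)$, which is finite. This gives (2). An element of $L'$ lies in $L_H\otimes\Z_p$ exactly when its order modulo $L_H$ is prime to $p$. This gives (3).
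\end{proof}

\subsection{Log structures and polyhedra}

Let $(\oX,\cM)$ be a fine log smooth variety over $(\Spec k,N)$. For a geometric point $x$, define $H_x$ as in the introduction, and put $L_x=L_{H_x}$ and $\sigma_x=\Hom(H_x,\R_{\ge0})$. If $x'$ is a generization of $x$, then $H_{x'}$ is a quotient of $H_x$ by a face and $\sigma_{x'}$ is a face of $\sigma_x$.

\begin{defn}
A \emph{frame centred at $x$} is an affine formal scheme $P$, \'etale over $\Spf(\V\otimes_{\Z[N]}\Z[Q])^\wedge$, whose log special fibre is an \'etale neighbourhood of $x$. Here $N\to Q$ is an injection of fine monoids, the torsion of $Q^{\gp}/N^{\gp}$ is prime to $p$, and $Q/Q^*=\overline{\cM}_x$. Stratify $P_k$ according to which elements of $Q$ are invertible. We require that $x$ lies in the closure of every irreducible component of every stratum.
\end{defn}

Every point has arbitrarily small frames by \cite[Theorem 3.5]{Kat}. We describe their generic fibres by polyhedra.

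Let $L$ be a lattice and $T=\Spec K[L]$. Define $\tau:T^{\mathrm{an}}\to L^\vee_\R$ by $\langle m,\tau(y)\rangle=v(t^m(y))$. For a non-empty polyhedron $\Pi\subseteq L_\R^\vee$ without lines, let $\V[\Pi]$ be spanned by the monomials $at^m$ with $v(a)+\langle m,\cdot\rangle\ge0$ on $\Pi$. Put $\fT_\Pi=\Spf\V[\Pi]^\wedge$.

Suppose that the vertices of $\Pi$ lie in $v(K^\times)L^\vee$. Then the special fibre of $\fT_\Pi$ is reduced. Its torus orbits of codimension $i$ correspond to the faces of dimension $i$, and they have normal closures. For a face $F$, $\fT_F$ is open in $\fT_\Pi$. See \cite[\S\S6--7]{Gub} for these facts. The special fibre is Cohen--Macaulay by \cite{Hoc}, since it is cut out by one monomial in the normal toric variety of the cone over $\Pi$.

\begin{defn}
A \emph{toric model} is an affine formal scheme $\fY$, \'etale over such a $\fT_\Pi$. We write $Y$ for its generic fibre, $Y^\circ\subseteq Y$ for the inverse image of $T$, and $\tau:Y^\circ\to\Pi$ for the induced proper map. For $\Omega\subseteq\Pi$ put $Y(\Omega)=\tau^{-1}(\Omega)$. Put $\sigma=\rec\Pi$, and let $\Pb$ be the union of the bounded faces.
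\end{defn}

For a polytope $\Delta\subseteq\Pi$, the space $Y(\Delta)$ is a smooth affinoid. After a finite extension of $K$ it has the toric model $\fY\times_{\fT_\Pi}\fT_\Delta$.

\begin{lem}\label{model}
Let $P$ be a frame centred at $x$ with $P_K\neq\emptyset$. After a finite Galois extension of $K$, there are a toric model $\fY$ and a finite morphism $\fY\to P$ with the following properties.
\begin{enumerate}
\item The generic fibre $\nu:Y\to P_K$ is the normalization of the reduced space $P_K$. It identifies $Y^\circ$ with the trivial locus of the log structure.
\item $\sigma=\sigma_x$. If $y\in Y^\circ$ specializes to $x'$ and $\tau(y)\in\ri F$ for a face $F$, then $\sigma_{x'}=\rec F$.
\item The tube of $\Xv$ is $Y(\Pb)$. The sets $Y(\Omega)$, with $\Omega\supseteq\Pb$ open in $\Pi$, are cofinal among its strict neighbourhoods.
\end{enumerate}
\end{lem}
\begin{proof}
Let $L$ be $Q^{\gp}/N^{\gp}$ modulo torsion and let $\bar q\in L$ be the image of $q\in Q$. After extending $K$, we can extend $\alpha$ to $\beta:Q^{\gp}\to K^\times$, and $\Spec(K\otimes_{\Z[N]}\Z[Q^{\gp}])$ is a disjoint union of copies of $T$. It is schematically dense in $\Spec(K\otimes_{\Z[N]}\Z[Q])$. On each copy, $q$ equals $\beta(q)t^{\bar q}$ times a root of unity. Put
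\[\Pi=\{u\mid v(\beta(q))+\langle\bar q,u\rangle\ge0\text{ for all }q\in Q\},\]
and enlarge $K$ so that the vertices lie in $v(K^\times)L^\vee$. By Farkas's lemma, every monomial of $\V[\Pi]$ has a power in the image of $\V[Q]$. So the disjoint union of one $\fT_\Pi$ for each copy of $T$ is finite over the chart of $P$, and is the normalization on generic fibres. Let $\fY$ be its pullback to $P$. This gives (1).

The elements of $Q$ invertible at $x'$ are those whose inequality is an equality at $\tau(y)$, which gives (2). A point outside $Y^\circ$ cannot specialize into $\Xv$, because $\alpha$ does not vanish. So (3) follows from (2) and the properness of $\tau$.
\end{proof}

\section{Log $\nabla$-modules}

In this section we fix a toric model $\fY$ and a finite admissible set $\Sigma_r$ for each ray $r$ of $\sigma$. We say ``on $\Omega$'' for ``on $Y(\Omega)$'', and write $E(\Omega)$ for the sections of a sheaf $E$ there.

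\subsection{Polyannuli}

Let $E$ be locally free on a polytope $\Delta$. Embed it as a direct summand of a free module. For a rational point $u\in\Delta$, let $|s|_u$ be the largest supremum norm on $Y(u)$ of a coordinate of $s$. It is $0$ if $Y(u)$ is empty.

\begin{lem}\label{convex}
\begin{enumerate}
\item The supremum norm of a function on $Y$, or on $Y(\Delta)$, is attained over a vertex of $\Pi$, or of $\Delta$, respectively.
\item $|s|_{(1-c)u_0+cu_1}\le|s|_{u_0}^{1-c}|s|_{u_1}^c$ for rational $u_0,u_1\in\Delta$ and rational $0<c<1$.
\item If $s\in E(\Delta)$ vanishes on $Y(u_0)$, it vanishes on $u_0+c(\Delta-u_0)$ for such $u_0,c$. A section of a vector bundle on $Y^\circ$ which vanishes over all vertices of $\Pi$ is zero.
\end{enumerate}
\end{lem}
\begin{proof}
We may enlarge $K$. The special fibre of a toric model is reduced, and its generic points lie over the open orbits. This gives (1). Now apply (1), on the segment $[u_0,u_1]$, to the products of monomials with powers of a coordinate of $s$. It shows that a rational affine function which bounds $\log_{|\pi|^{-1}}|s|_u$ from above at both ends does so on the whole segment. This is (2). The first part of (3) follows from (1) and (2). For the second, note that a rational point of $\ri F$, for a face $F$ of positive dimension, is interior to a segment in $F$ starting at a vertex.
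\end{proof}

Let $\rho$ be a face of $\sigma$. Put $L_\rho=L/(L\cap\rho^\perp)$, $T_\rho=\Spec K[L_\rho]$ and $\widetilde H_\rho=\rho^\vee\cap L_\rho$. We fix a splitting $L=(L\cap\rho^\perp)\oplus L_\rho$. Let $\Pi/\rho$ be the image of $\Pi$ in $L_\R^\vee/\R\rho$, and put
\[\Pi_\rho=\bigcup_{\rec F\supseteq\rho}\ri F,\]
where $F$ runs over faces of $\Pi$. This is a convex open subset of $\Pi$ containing $\Pi+\ri\rho$. We write $r$ also for the face $\R_{\ge0}r$. Then $\Pi_r=\Pi+\R_{>0}r$, and $\Pi_\rho$ is the intersection of the $\Pi_r$ over the rays of $\rho$.

The subring $\V[\Pi/\rho]$ of $\V[\Pi]$ is also the quotient by the monomials $at^m$ with $m\notin\rho^\perp$. So $\fT_{\Pi/\rho}$ is a closed retract of $\fT_\Pi$. Its inverse image $\fD_\rho\subseteq\fY$ is a toric model over $\Pi/\rho$, and $Y$ is the disjoint union of the strata $D_\rho^\circ$.

\begin{defn}
A \emph{$\rho$-box} is a subset $\Delta\times J\subseteq\Pi_\rho$, where $\Delta\subseteq\Pi/\rho$ is a polytope and $J\subseteq\R\rho$ is a polytope with non-empty interior. A \emph{$\rho$-end} is the affinoid domain of $Y$ defined by the monomial inequalities of a polyhedron $\Delta\times(u+\rho)\subseteq\Pi_\rho$, with $u\in v(K^\times)L_\rho^\vee$.
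\end{defn}

Every point of $\Pi_\rho$ has a basis of neighbourhoods in $\Pi$ consisting of $\rho$-boxes. Every polytope $\Delta\subseteq\Pi/\rho$ occurs in an end, by taking $u$ far enough inside $\rho$. If $\Delta$ is a neighbourhood of $\tau(z)$ for $z\in D_\rho^\circ$, the end is a neighbourhood of $z$. By compactness, $Y$ is a finite union of ends. By the same argument, the intersection of two ends is a finite union of ends whose polyhedra lie in both given polyhedra.

\begin{lem}\label{product}
There is a retraction from the tube of $\fD_{\rho,k}$ to $D_\rho$ which preserves specialization. It gives isomorphisms $Y(\Delta\times J)\cong D_\rho(\Delta)\times T_\rho(J)$ for all $\rho$-boxes. After rescaling the monomials, the ring of a $\rho$-end is $\cO(D_\rho(\Delta))\langle\widetilde H_\rho\rangle$.
\end{lem}
\begin{proof}
The formal schemes $\fY$ and $\fD_\rho\times_{\fT_{\Pi/\rho}}\fT_\Pi$ are \'etale over $\fT_\Pi$ and agree over $\fT_{\Pi/\rho}$. Hence their completions along $\fD_{\rho,k}$ agree, and so do the tubes. The tube is defined by $|at^m|<1$ for the monomials of $\V[\Pi]$ with $m\notin\rho^\perp$. It therefore contains $Y(\Pi_\rho)$ and all $\rho$-ends.
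\end{proof}

\subsection{Log $\nabla$-modules and exponents}

For $w\in L^\vee$, let $\partial_w$ be the derivation with $\partial_wt^m=\langle m,w\rangle t^m$. A \emph{log $\nabla$-module} is a coherent module with commuting operators $\partial_w$, additive in $w$, which satisfy the Leibniz rule. We do not assume it locally free. On a domain in $Y^\circ$ it is locally free, and we call it a $\nabla$-module.

The formal torus acts on a toric model, by \'etaleness. The Taylor coefficients of this action along $w$ are the operators $\binom{\partial_w}{i}$. Hence these have norm at most $1$ on the functions on $Y$, on $Y(\Delta)$ and on ends. By the formula
\[\binom{\partial_w}{i}(gs)=\sum_{j=0}^i\binom{\partial_w}{j}(g)\binom{\partial_w}{i-j}(s),\]
a bound $e^{\gamma i+o(i)}$, with $\gamma\ge0$, for their norms on a module can be checked on generators.

\begin{defn}
A log $\nabla$-module on $Y$ is \emph{convergent} if $\|\binom{\partial_w}{i}\|\le e^{o(i)}$ on its global sections for each $w$. For a $\nabla$-module $E$ and a rational point $u$ of its domain, let $\gamma(u)\in[0,\infty]$ be the least number such that $\|\binom{\partial_w}{i}\|\le e^{\gamma(u)i+o(i)}$ on $E(u)$ for each $w$.
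\end{defn}

By Lemma \ref{convex}(1), if $\gamma=0$ at the vertices of a polytope $\Delta$, then $\|\binom{\partial_w}{i}\|\le e^{o(i)}$ on $E(\Delta)$, and $\gamma=0$ on $\Delta$.

Let $\cF$ be a log $\nabla$-module on $Y$ and $z\in D_\rho^\circ$. The $\partial_r$, for the rays $r$ of $\rho$, act linearly on the fibre $\cF(z)$. Their joint eigenvalues are the \emph{exponents} of $\cF$ at $z$.

Suppose that $\cF$ is reflexive, and let $t$ be the disc coordinate of an $r$-end. Then $\cF/t\cF$ carries a connection and $t$ is a non-zero-divisor on $\cF$. So $\cF$ is locally free on this end. The action of $\partial_r$ on $\cF/t\cF$ is horizontal, so the exponents are locally constant on $D_r^\circ$. They are finite in number, because every connected component of $D_r^\circ$ has a point over a vertex by Lemma \ref{convex}(3). We say that $\cF$ \emph{has exponents in $\Sigma$} if they lie in $\Sigma_r$ for each $r$.

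\subsection{Unipotence}

The following polynomials are a variant of the operators in \cite[\S3.4]{Ked} and \cite[Lemma 2.3]{Shi}.

\begin{lem}\label{poly}
Let $S$ be a finite admissible set, $\xi\in S$ and $n\ge1$. There are polynomials $\Theta_{\xi,l}\in\Q_p[x]$, $l\ge1$, with the following properties.
\begin{enumerate}
\item $\Theta_{\xi,l}\equiv1\bmod(x-\xi)^n$, and $\Theta_{\xi,l}\equiv0\bmod(x-\xi'-j)^n$ for $\xi'\in S$ and $-l\le j\le l$ with $(\xi',j)\ne(\xi,0)$.
\item $\Theta_{\xi,l}=\sum_{i\le Cl}a_{l,i}\binom xi$ with a constant $C$, and $\max_i|a_{l,i}|\le e^{o(l)}$.
\item If $A$ is a bounded operator with $A^n=0$, then $\sup_{a\in\Z_p}\|\Theta_{\xi,l}(a+A)\|\le e^{o(l)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Put
\begin{gather*}
B_l(x)=\prod_{\xi'\neq\xi}(x-\xi')\prod_{\xi'\in S}\binom{x-\xi'+l}{l}\binom{\xi'-x+l}{l},\\
\Theta_{\xi,l}=1-\bigl(1-(B_l(x)/B_l(\xi))^n\bigr)^n .
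\end{gather*}
Admissibility gives $B_l(\xi)\ne0$, and (1) follows.

Let $a\in\Z_p$, and let $j_0$ minimize $|a+j|$ for $1\le j\le l$. Then $|a+j|\ge|j-j_0|$ for these $j$, so $|\binom{a+l}{l}|\ge|a+j_0|$. Hence $|B_l(\xi)|^{-1}\le e^{o(l)}$. As $B_l(\Z_p)\subseteq\Z_p$, the supremum of $|\Theta_{\xi,l}|$ on $\Z_p$ is at most $e^{o(l)}$. It bounds the Mahler coefficients, which proves (2).

Finally, $\binom{a+A}{i}=\sum_j\binom{a}{i-j}\binom Aj$. The norm of $\binom Aj=\pm\frac Aj\prod_{0<h<j}(1-\frac Ah)$ grows at most polynomially in $j$, because $A^n=0$. So (3) follows from (2).
\end{proof}

For $j\in\Z$ we put $\Theta_{\xi+j,l}(x)=\Theta_{\xi,l}(x-j)$. These polynomials also satisfy (2) and (3).

Fix a face $\rho$, and consider weights for the monoid $\widetilde H_\rho$. Let $\Lambda$ be a finite set of representatives of the weights modulo $L_\rho$. For a weight $\mu$ put $\Theta_{\mu,l}=\prod_r\Theta_{\langle\mu,r\rangle,l}(\partial_r)$, where $r$ runs over the rays of $\rho$ and the factor for $r$ is formed with $S=\Sigma_r$.

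\begin{defn}
Let $E$ be a $\nabla$-module on a $\rho$-box $B$. Let $W_\mu\subseteq E(B)$ consist of the sections killed by a power of $\partial_r-\langle\mu,r\rangle$ for every ray $r$ of $\rho$. We call them \emph{sections of weight $\mu$}. We say that $E$ is \emph{Fuchsian on $B$} if the $W_\mu$ generate it. A $\nabla$-module is \emph{$r$-Fuchsian at} $u\in\Pi_r$ if it is Fuchsian on an $r$-box which is a neighbourhood of $u$ in $\Pi$.
\end{defn}

\begin{prop}\label{structure}
Let $E$ be Fuchsian on $B=\Delta\times J$, and put $R=\cO(D_\rho(\Delta))$.
\begin{enumerate}
\item The $W_\lambda$ are finite projective $R$-modules, and $E(B)=\bigoplus_{\lambda\in\Lambda}W_\lambda\otimes_R\cO(B)$. Every section has a unique convergent expansion $s=\sum_\mu s_\mu$ with $s_\mu\in W_\mu$. It commutes with the $\partial_w$ and with restriction to smaller boxes. The module $W_\mu$ does not change when $J$ shrinks.
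\item Let $n$ bound the rank of $E$, and let $J'$ be a polytope in the interior of $J$. Then $\Theta_{\mu,l}s-s_\mu$ has norm $O(\theta^l)$ on $\Delta\times J'$, for some $\theta<1$.
\item If sections $s_i$ of weights $\mu_i$ generate $E$, then the $t^{\mu-\mu_i}s_i$ with $\mu-\mu_i\in L_\rho$ generate $W_\mu$ over $R$.
\end{enumerate}
\end{prop}
\begin{proof}
First consider a module $M=\bigoplus_{\lambda\in\Lambda}V_\lambda\otimes_R\cO(B)$, where $V_\lambda$ is finite projective and has commuting $R$-linear operators $\partial_r$ with $(\partial_r-\langle\lambda,r\rangle)^n=0$. Laurent expansion writes a section as a sum of terms $s_{\lambda+m}\in V_\lambda t^m$. On $\Delta\times J'$ these terms decrease exponentially in $\|m\|$. There is $\epsilon>0$ such that, for large $l$, the operator $\Theta_{\mu,l}$ fixes $s_\mu$ and kills all other terms with $\|m\|\le\epsilon l$. By Lemma \ref{poly}(3) it multiplies the norms of the remaining terms by at most $e^{o(l)}$. So (2) holds for $M$.

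Since $W_{\lambda+m}=t^mW_\lambda$, we can choose finite-dimensional $K$-subspaces $V'_\lambda\subseteq W_\lambda$, stable under the $\partial_r$, which generate $E$. With $V_\lambda=V'_\lambda\otimes_KR$ we obtain a surjection $\varphi:M\to E(B)$ commuting with the $\partial_r$. Take $J'$ with non-empty interior, so that restriction to $\Delta\times J'$ is injective. Let $s=\varphi(\tilde s)$ lie in $W_\lambda$, and take $n$ large. Then $s=\Theta_{\lambda,l}s$ converges to $\varphi(\tilde s_\lambda)$ on $\Delta\times J'$. So $W_\lambda=\varphi(V_\lambda)$ is finite. It is stable under all $\partial_w$, hence projective.

Now take $V_\lambda=W_\lambda$. If $s$ is in the kernel of $M\to E(B)$, then so is every $s_\mu$, by (2) for $M$. Thus $s=0$. This proves (1) and (2). For (3), write a section of weight $\mu$ as $\sum g_is_i$ and take the terms of weight $\mu$.
\end{proof}

\begin{cor}\label{line}
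Let $\Omega\subseteq\Pi_r$ be open, and suppose that its fibres over $\Pi/r$ are intervals. Let $E$ be $r$-Fuchsian at every point of $\Omega$. Then $E$ is, functorially, the pullback of a $\nabla$-module $W=\bigoplus_{\xi\in\Sigma_r}W_\xi$ on $D_r(\Omega/r)$, with $\partial_r$ given by a horizontal endomorphism of $W$. In particular, such modules and their morphisms extend to $\Omega+\R_{\ge0}r$, and $\gamma$ is constant along the fibres.
\end{cor}
\begin{proof}
A compact segment in a fibre has a neighbourhood which is a chain of overlapping boxes $\Delta\times J_i$ on which $E$ is Fuchsian. Proposition \ref{structure}(1) identifies their modules $W_\xi$ canonically, and these glue over $\Omega/r$. Horizontal maps preserve weights. Finally, $\gamma$ can be computed on generators of $W$.
\end{proof}

\subsection{Generization propositions}

\begin{prop}[generization]\label{gen}
Let $E$ be a $\nabla$-module with $\gamma=0$ on an open set $\Omega\subseteq\Pi$. Let $F$ be a face with $r\in\rec F$, and let $\Omega'$ be a connected component of $\Omega\cap F$. If $E$ is Fuchsian on one $r$-box contained in $\Omega'$, then it is $r$-Fuchsian at every point of $\Omega'\cap\ri F$.
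\end{prop}
\begin{proof}
Let $B\subseteq\Omega$ be an $r$-box. Suppose that $E$ is Fuchsian on a segment in $B$ parallel to $r$, and let $u_0$ be a rational interior point of the segment. We claim that $E$ is Fuchsian on $B_c=u_0+c(B-u_0)$ for all rational $0<c<1$.

Choose rationals $c<c'<c''<1$. For $s\in E(B)$ and $a\in\Sigma_r+\Z$, consider the differences $(\Theta_{a,l+1}-\Theta_{a,l})(\partial_r)s$. They have norm at most $e^{o(l)}$ on $B$, by Lemma \ref{poly}(2) and $\gamma=0$. They decrease exponentially at $u_0$, by Proposition \ref{structure}(2). By Lemma \ref{convex} they decrease exponentially on $B_{c''}$. So $\Theta_{a,l}(\partial_r)s$ converges there to a section $s_a$, which over $u_0$ is the term of weight $a$ of $s$. By Lemma \ref{convex}(3), $(\partial_r-a)^ns_a=0$ on $B_{c'}$.

On $B_{c'}$, the sections which have a weight generate a horizontal submodule. The quotient is a vector bundle. It vanishes over $u_0$, where $s=\sum_as_a$. By Lemma \ref{convex}(3) it vanishes on $B_c$. This proves the claim.

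The claim shows that $E$ is $r$-Fuchsian at some point of the given box. So the set of points of $\Omega'\cap\ri F$ at which it is $r$-Fuchsian is non-empty and open. Let $u$ be a limit point of this set in $\Omega'\cap\ri F$. Choose a box neighbourhood $B$ of $u$, and a rational point $u_0$ of the set close to $u$. As $u$ and $u_0$ both lie in $\ri F$, the box $B_c$ is a neighbourhood of $u$ in $\Pi$ for $c$ close to $1$. So the set is also closed. Since $\Omega'$ is a connected open subset of a convex set, $\Omega'\cap\ri F$ is connected, and we are done.
\end{proof}

\begin{defn}
A $\nabla$-module on $Y^\circ$ is \emph{regular} if $\gamma=0$ on $\Pi$ and, for every ray $r$, it is $r$-Fuchsian at all points of $\Pi_r$.
\end{defn}

Every unbounded edge of $\Pi$ has the form $b+\R_{\ge0}r$, with $b$ a vertex and $r$ a ray of $\sigma$.

\begin{prop}\label{interior}
Restriction is an equivalence from regular $\nabla$-modules on $Y^\circ$ to germs of $\nabla$-modules along $\Pb$ which satisfy the following two conditions.
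\begin{itemize}
\item[(O)] For every $\epsilon>0$, we have $\gamma\le\epsilon$ on some neighbourhood of $\Pb$.
\item[(U)] For every unbounded edge $b+\R_{\ge0}r$, the module is Fuchsian on the boxes contained in $b+(0,\delta)r$, for some $\delta>0$.
\end{itemize}
\end{prop}
\begin{proof}
Regular modules satisfy (O), and they satisfy (U) by Corollary \ref{line}. Conversely, let $E$ satisfy (O) and (U).

\emph{Step 1: $\gamma=0$ near $\Pb$.} By (O), $\gamma=0$ on $\Pb$. By (U) and Proposition \ref{structure}(1), $\gamma$ is constant on $b+(0,\delta)r$, so it is zero there by (O).

Let $F$ be a bounded face. Let $F'$ be the convex hull of short initial segments of all edges of $\Pi$ issuing from vertices of $F$. Then $E$ is defined on $F'$ and $\gamma=0$ at its vertices. Hence $\gamma=0$ on $F'$. The polytope $F'$ is a neighbourhood in $\Pi$ of each vertex $b_i$ of $F$. For a convex combination $f=\sum c_ib_i$ and $u\in\Pi$, we have $f+\epsilon(u-f)=\sum c_i(b_i+\epsilon(u-b_i))$. So $F'$ is a neighbourhood of all of $F$.

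\emph{Step 2.} Let $C\supseteq\Pb$ be a union of faces. Suppose that $E$ has been extended to an open set $\Omega\supseteq C$, with $\gamma=0$. We show that, after shrinking $\Omega$ around $C$, the module $E$ is $r$-Fuchsian on $\Omega\cap\Pi_r$ for all $r$.

For each face $F$, the set $C\cap F$ is connected, because every face has a vertex and the graph of bounded edges of $F$ is connected. Let $\Omega_F$ be the component of $\Omega\cap F$ containing $C\cap F$. If $r\in\rec F$, then $F$ has an edge of direction $r$, namely the inverse image of a vertex of $F/r$. By (U) and Proposition \ref{gen}, $E$ is $r$-Fuchsian on $\Omega_F\cap\ri F$. It now suffices to remove from $\Omega$ the finitely many closed subsets $(\Omega\cap F)\setminus\Omega_F$.

\emph{Step 3.} Let $r_1,\dots,r_d$ be the rays of $\sigma$, and put $C_i=\Pi\setminus\bigcup_{j>i}\Pi_{r_j}$. These are unions of faces, with $C_0=\Pb$ and $C_d=\Pi$. Suppose that $E$ has been extended to an open set $\Omega\supseteq C_{i-1}$ as in Step 2.

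Put $r=r_i$ and $Z=\Pi\setminus\Pi_r$. The map $Z\times\R_{\ge0}\to\Pi$, $(u,h)\mapsto u+hr$, is a homeomorphism, and $C_{i-1}=C_i\cap Z$. So we may replace $\Omega$ by the open set of points $u+hr$ with $u\in Z$ and $u+[0,h]r\subseteq\Omega$. Corollary \ref{line}, applied to $\Omega\cap\Pi_r$, then extends $E$ to $\Omega+\R_{\ge0}r$, still with $\gamma=0$. This open set contains $C_i$. Indeed, a face containing $u+hr$ also contains $u$, so $u+hr\in C_i$ implies $u\in C_{i-1}$.

By induction $E$ extends to $\Pi$, and the extension is regular by Step 2. The same induction extends a morphism between the germs of two regular modules. The extended morphism is unique by Lemma \ref{convex}(3).
\end{proof}

\subsection{Extension and transfer theorem}

\begin{lem}\label{joint}
A regular $\nabla$-module $E$ is Fuchsian on every $\rho$-box, for every face $\rho$. If $W_\lambda\ne0$, then $\lambda\in L_\rho\otimes\Z_p$.
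\end{lem}
\begin{proof}
The space $Y^\circ$ is quasi-Stein, so global sections generate $E$. Let $s\in E(\Pi_\rho)$, and let $r$ be a ray of $\rho$. The expansions of $s$ on $r$-boxes glue to an expansion $s=\sum_as_a$ on $\Pi_\rho$, which converges uniformly on compact sets. The operations $s\mapsto s_a$ commute with all $\partial_w$. Apply them successively for all rays of $\rho$. Since submodules are closed, $E$ is generated on any $\rho$-box by non-zero sections killed by operators $(\partial_r-a_r)^n$, one for each ray, with $a_r\in\Sigma_r+\Z$. The $a_r$ then satisfy the linear relations among the rays, so they define a weight.

If $W_\lambda\neq0$, it contains a non-zero joint eigenvector. For $w\in L_\rho^\vee$ and $a=\langle\lambda,w\rangle\in\Q_p$, the condition $\gamma=0$ gives $|\binom ai|\le e^{o(i)}$. This forces $a\in\Z_p$.
\end{proof}

For $z\in D_\rho^\circ$, let $\Exp(z)\subseteq L_\rho\otimes(\Z_p/\Z)$ be the set of classes of the weights with $W_\lambda(z)\ne0$. As $\Pi_\rho$ is convex, it does not depend on the box. It is locally constant in $z$.

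\begin{prop}\label{boundary}
A regular $\nabla$-module $E$ has a functorial extension to a reflexive convergent log $\nabla$-module $\oE$ on $Y$ with exponents in $\Sigma$. On a $\rho$-end $U$, with $R=\cO(D_\rho(\Delta))$, it is given by
\begin{equation}\tag{$*$}\label{form}
\oE(U)=\bigoplus_{\lambda\in\Lambda}W_\lambda\otimes_RI_\lambda\cO(U).
\end{equation}
For $z\in D_\rho^\circ$, the exponents of $\oE$ at $z$ reduce modulo $L_\rho$ to $\Exp(z)$. The module $\oE$ is free near $z$ if and only if $c(\lambda)=0$ for all $\lambda\in\Exp(z)$.
\end{prop}
\begin{proof}
The polyhedron of $U$ is an increasing union of boxes $\Delta\times J$, all with the same $W_\lambda$. So \eqref{form} defines a coherent extension of $E$ to $U$. It is the submodule of the direct image of $E$ generated by the $W_\mu$ with $n_r(\mu)\le0$ for all rays of $\rho$. It is stable under the $\partial_w$, and it is reflexive because $\cO(U)$ is flat over $K[\widetilde H_\rho]$.

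Let $U'$ be a $\rho'$-end whose polyhedron lies in that of $U$. The monomials in $\rho'^\perp$ are units on $U'$. So the restriction of \eqref{form} to $U'$ is generated by the $W_\mu$ with $n_r(\mu)\le0$ for the rays of $\rho'$ only. By Proposition \ref{structure}(3), the sections on $U'\cap Y^\circ$ of a given $\rho'$-weight $\mu'$ are generated by the $W_\mu$ with $\mu|_{\rho'}=\mu'$. Hence this restriction is the module \eqref{form} for $U'$. The local extensions therefore glue.

The fibre of $\oE$ at $z$ is $\bigoplus_\lambda W_\lambda(z)\otimes_K I_\lambda/\mathfrak mI_\lambda$, where $\mathfrak m$ is the maximal monomial ideal of $K[\widetilde H_\rho]$. With Lemma \ref{class}(1), this gives the assertions on exponents and freeness.

Finally, embed the torsion-free module $\oE(Y)$ in a finite free $\cO(Y)$-module. By Lemma \ref{convex}(1), its norm is bounded by a multiple of the largest of the norms on $E(b)$, for the vertices $b$. Since $\gamma(b)=0$, $\oE$ is convergent.
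\end{proof}

\begin{prop}[transfer theorem]\label{transfer}
Let $\cF$ be a reflexive convergent log $\nabla$-module on $Y$ with exponents in $\Sigma$. Then $E=\cF|_{Y^\circ}$ is regular and $\cF=\oE$.
\end{prop}
\begin{proof}
Convergence gives $\gamma=0$. Consider an $r$-end $U=D_r(\Delta)\times\{|t|\le1\}$. Let $n$ bound the rank, and put $\chi(x)=\prod_{\xi\in\Sigma_r}(x-\xi)^n$. By the Cayley--Hamilton theorem, $\chi(\partial_r-j)$ maps $t^j\cF$ into $t^{j+1}\cF$. For $\xi\in\Sigma_r$, both $\Theta_{\xi,l+1}-\Theta_{\xi,l}$ and $(x-\xi)^n\Theta_{\xi,l}$ are divisible by $\prod_{j=0}^l\chi(x-j)$.

So for $s\in\cF(U)$, the section $(\Theta_{\xi,l+1}-\Theta_{\xi,l})(\partial_r)s$ is divisible by $t^{l+1}$ and has norm at most $e^{o(l)}$. It therefore decreases exponentially on $\{|t|\le|\pi|\}$. There $\Theta_{\xi,l}(\partial_r)s$ converges to a section $s_\xi$, and $(\partial_r-\xi)^ns_\xi\in\bigcap_lt^l\cF=0$. Also $\sum_\xi s_\xi\equiv s\bmod t$, because $\chi$ divides $1-\sum_\xi\Theta_{\xi,l}$. Hence, on a smaller end with the same $\Delta$, $\cF$ is generated by sections with weights in $\Sigma_r$.

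Every face $F$ with $r\in\rec F$ contains a box lying in such a smaller end. By Proposition \ref{gen} with $\Omega=\Pi$, the module $E$ is regular. By Proposition \ref{structure}(3), $\cF$ and $\oE$ coincide on the smaller ends. So they coincide outside the strata of codimension at least two. Both are reflexive, hence they are equal.
\end{proof}

\subsection{Semi-saturated monoids}

Suppose that $\fY$ comes from a frame $P$ centred at $x$, and that $H_x$ is semi-saturated. For a face $\rho$ of $\sigma$, let $H_\rho\subseteq\widetilde H_\rho$ be the corresponding quotient of $H_x$. Let $\cS_x\subseteq L_x\otimes\Z_p$ satisfy $\langle\cS_x,r\rangle\subseteq\Sigma_r$ for all $r$, and let $\cS_\rho$ be its image in $L_\rho\otimes\Z_p$. By admissibility, distinct elements of $\cS_\rho$ are distinct modulo $L_\rho$.

We define log $\nabla$-modules and convergence on $P_K$ as on $Y$. A locally free one \emph{has exponents in $\cS$} if the exponents of its pullback along $D_\rho^\circ$ lie in $\cS_\rho$ for all $\rho$.

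\begin{prop}\label{semi}
Restriction is an equivalence from locally free convergent log $\nabla$-modules on $P_K$ with exponents in $\cS$ to regular $\nabla$-modules on $Y^\circ$ such that $\Exp(z)\subseteq\cS_\rho\bmod L_\rho$ for all $\rho$ and $z\in D_\rho^\circ$.
\end{prop}
\begin{proof}
Let $Q'$ be the image of $Q$ in $L$. As $H_x^{\gp}$ is torsion-free, the torsion of $Q^{\gp}/N^{\gp}$ consists of units of $Q/N$. So $P_K$ is \'etale over $\Spec K[Q']$. As $H_\rho^{\gp}=L_\rho$, the localization of $Q'$ at $Q'\cap\rho^\perp$ is $(L\cap\rho^\perp)\oplus H_\rho$. Thus $\nu$ is a homeomorphism and an isomorphism on each stratum. A $\rho$-end $U$ is the inverse image of an affinoid domain $U^\flat$ of $P_K$.

We claim that $\cO(U^\flat)=R\langle H_\rho\rangle$ inside $\cO(U)=R\langle\widetilde H_\rho\rangle$. The ring $\cO(U^\flat)$ is closed and stable under the $\partial_w$. Its quotient by the ideal $\mathfrak a$ generated by $H_\rho\setminus\{0\}$ is $R$. The operators $\prod_r\binom{l+\partial_r}{l}\binom{l-\partial_r}{l}$ converge pointwise on $\cO(U)$ to the constant term. Hence $\cO(U^\flat)$ contains $R$, and so contains $R\langle H_\rho\rangle$. Moreover $\cO(U^\flat)=R[H_\rho]+\mathfrak a^j$ for all $j$, so no other monomial occurs. This proves the claim.

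Let $E$ be regular and satisfy the stated condition. In \eqref{form}, choose $\lambda\in\cS_\rho$ whenever $W_\lambda\ne0$. Then $I_\lambda=K[\widetilde H_\rho]$. Put
\[E^\flat(U^\flat)=\bigoplus_\lambda W_\lambda\otimes_RR\langle H_\rho\rangle.\]
This module is locally free and functorial, and it pulls back to $\oE$. On a smaller $\rho'$-end, the sections of $W_\lambda$ have weight $\lambda|_{\rho'}\in\cS_{\rho'}$. So the restriction of this module is contained in the module constructed on the smaller end. The inclusion becomes an isomorphism under $\nu^*$, and is therefore an equality. The modules thus glue to $E^\flat$, which has exponents in $\cS$. It is convergent, as it is a closed submodule of $\oE$ on global sections.

Conversely, let $\cF$ be locally free and convergent on $P_K$, with exponents in $\cS$, and let $E$ be its restriction. By Proposition \ref{transfer}, $E$ is regular and $\nu^*\cF=\oE$. By Proposition \ref{boundary}, $E$ satisfies the stated condition. The module $\cF(U^\flat)$ surjects onto $\oE|_{D_\rho(\Delta)}=\bigoplus_\lambda W_\lambda$. For $s\in\cF(U^\flat)$, the sections $\Theta_{\lambda,l}s$ of $\cF$ converge to $s_\lambda$ on a smaller end with the same $\Delta$, by Proposition \ref{structure}(2) and Lemma \ref{convex}(1). So $E^\flat\subseteq\cF$ on that end, and equality holds as before.
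\end{proof}

\section{Log isocrystals}

\subsection{Log isocrystals and log $\nabla$-modules}

Let $X\supseteq\Xv$ be open in $\oX$. We use the definitions of \cite[\S4]{Shi3} and \cite[\S3.1]{Kas}. An overconvergent log isocrystal on $(X,\oX)$ over $(\Spf\V,N)$ is locally a coherent $j^\dagger\cO$-module on a lift, with a stratification on the log tube of the diagonal. These objects are glued in the \'etale topology. For $X=\oX$ they are the convergent log isocrystals.

\begin{lem}\label{realize}
On a frame $P$, convergent log isocrystals are equivalent to convergent log $\nabla$-modules on $P_K$. Overconvergent log isocrystals on $(X,\oX)$ embed fully faithfully in the germs of log $\nabla$-modules along $\tube{X}$. The resulting germs along $\Pb$ satisfy (O).
\end{lem}
\begin{proof}
This is the usual Taylor series description, cf.\ \cite[\S2.2]{Ber} and \cite[\S3.3]{Kas}. Exactify the diagonal of $P$ by means of the chart. Since the torsion of $Q^{\gp}/N^{\gp}$ is prime to $p$, the log tube is $P_K\times G$, where $G$ is the open unit polydisc around $1\in T$. Take coordinates $1+z_j$ on $T$, dual to a basis $w_j$ of $L^\vee$. By the cocycle condition a stratification has the form
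\[s\longmapsto\sum_{i}z^i\prod_j\binom{\partial_{w_j}}{i_j}s .\]
So it is determined by the connection, and horizontal maps respect it. The series converges on $P_K\times G$ exactly for convergent modules. A strict neighbourhood of $\tube{\Xv}\times G$ contains, for each $\eta<1$, a set $Y(\Omega)\times\{|z_j|\le\eta\}$ with $\Omega\supseteq\Pb$ open. Restricting the series to one-parameter subgroups gives $\gamma\le-\log\eta$ on $\Omega$.
\end{proof}

We call an isocrystal \emph{$\nu$-reflexive} if its realizations on frames are direct images of reflexive modules on the normalization. If all $H_x$ are saturated, then $P_K$ is normal and this simply means reflexive. The direct image is fully faithful on torsion-free modules, and log connections on the two sides correspond. Every overconvergent log isocrystal on $(\Xv,\oX)$ is locally free and $\nu$-reflexive, because it lives on $Y^\circ$.

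\subsection{Exponents and unipotence of log isocrystals}

\begin{defn}
An \emph{admissible system} $\Sigma$ consists of admissible sets $\Sigma_{x,r}$, for all geometric points $x$ and rays $r$ of $\sigma_x$, such that $\Sigma_{x',r}=\Sigma_{x,r}$ whenever $x'$ is a generization of $x$ and $r\in\sigma_{x'}$. An \emph{admissible joint system} $\cS$ consists of subsets $\cS_x\subseteq L_x\otimes\Z_p$ such that $\cS_x$ maps onto $\cS_{x'}$ for every generization, and the sets $\Sigma_{x,r}=\langle\cS_x,r\rangle$ are admissible.
\end{defn}

On a frame, such a system is determined by its value at the centre, by our condition on the strata. So Section 2 defines $\nu$-reflexive convergent log isocrystals \emph{with exponents in $\Sigma$}, and locally free ones \emph{with exponents in $\cS$}. These notions do not depend on the frames, because two log smooth lifts of an affine log scheme are isomorphic \cite[Proposition 3.14]{Kat}.

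Let $E$ be the realization of an overconvergent log isocrystal $\cE$ on the toric model of a frame. Let $b+\R_{\ge0}r$ be an unbounded edge and $\bar b$ its image in $\Pi/r$. The affinoid $D_r(\bar b)$ has smooth reduction, namely the stratum of $\fY_k$ attached to the edge. As the edge varies, the Shilov points $\eta$ of these affinoids correspond to the points of codimension one of $\fY_k$ outside the vertical locus. By Lemma \ref{product}, $Y(b+(0,\delta)r)$ is the product of $D_r(\bar b)$ with an open annulus. So $E$ induces a $\nabla$-module $E_\eta$ on an annulus over the complete residue field $\mathcal H(\eta)$.

\begin{defn}\label{codimone}
$\cE$ is \emph{$\Sigma$-unipotent in codimension one} if, for some family of frames covering $\oX$, every $E_\eta$ is, for small $\delta$, a successive extension of modules $(\cO,d+\xi\,d\log t)$ with $\xi\in\Sigma_r$.
\end{defn}

By the $p$-adic Fuchs theorem \cite{CM}, this says that $E_\eta$ satisfies the Robba condition and has exponents in $\Sigma_r$ modulo $\Z$; see \cite[Proposition 1.18]{Shi2}. We use the following result of Shiho.

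\begin{prop}[{\cite[Proposition 2.4, Corollaries 1.15 and 1.16]{Shi}}]\label{shiho}
Let $D$ be a smooth affinoid whose supremum norm is multiplicative, with Shilov point $\eta$. Let $A$ be an open annulus and $S$ an admissible set. Let $E$ be a $\nabla$-module on $D\times A$ such that $E_\eta$ is a successive extension of modules $(\cO,d+\xi\,d\log t)$ with $\xi\in S$. Then $E$ is the pullback of a $\nabla$-module on $D$, with $t\partial/\partial t$ given by a horizontal endomorphism with eigenvalues in $S$.
\end{prop}

Applied to the connected components of $D_r(\bar b)$, this shows that Definition \ref{codimone} is equivalent to (U), for suitable finite subsets of the $\Sigma_r$. So if $\cE$ is $\Sigma$-unipotent in codimension one, $E$ extends to a regular module by Proposition \ref{interior}.

\begin{defn}
For such $\cE$ and a geometric point $x$ of a frame, put $\rho=\sigma_x$. The set $\Exp_x(\cE)\subseteq L_x\otimes(\Z_p/\Z)$ of \emph{joint exponents} is the union of the sets $\Exp(z)$ over the points $z\in D_\rho^\circ$ specializing to $x$.
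\end{defn}

\begin{rem}\label{readoff}
\begin{enumerate}
\item The joint exponents can be read from $\cE$ before it is extended. Indeed, for $z$ as above, the fibre of $\Pi$ over $\tau(z)$ lies in a face with recession cone $\rho$, so its vertices lie in $\Pb$. Hence every strict neighbourhood of $\tube{\Xv}$ contains a polyannulus $\{z\}\times T_\rho(J)$. On it, $E$ is a successive extension of the modules $(\cO,d+\lambda)$ with $\lambda\in\Exp(z)$.
\item Every connected component of $D_\rho^\circ$ has a point over a vertex of $\Pi/\rho$, by Lemma \ref{convex}(3). Such a point specializes to some $x'$ with $\sigma_{x'}=\rho$. So every set $\Exp(z)$ is contained in some $\Exp_{x'}(\cE)$.
\end{enumerate}
\end{rem}

\subsection{Extension of overconvergent log isocrystals}

To pass from $\Xv$ to $X$, we need a Hartogs-type lemma of a familiar kind, cf.\ \cite[\S5]{Ked}.

\begin{lem}\label{hartogs}
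Let $\fY$ be a toric model and let $X'\subseteq X$ be dense open subsets of $\fY_k$. Let $\cG$ be a reflexive coherent module near $\tube{X}$. If a section of $\cG$ on $\tube{X}$ restricts on $\tube{X'}$ to a section defined near $\tube{X'}$, then it extends to a unique germ along $\tube{X}$.
\end{lem}
\begin{proof}
Uniqueness is clear, so the question is local on $X$. Put $A_n=\cO(\fY)/\pi^n$. By prime avoidance we may assume that $X=\{f\ne0\}$, with $f$ a non-zero-divisor in $A_1$. For dimension reasons, the closure of $X\setminus X'$ contains no generic point of $\fY_k$ or of $\{f=0\}$. So we may shrink $X'$ to $\{fg\neq0\}$, where $g$ vanishes at none of these points.

Since $A_1$ is Cohen--Macaulay, $g$ is a non-zero-divisor in $A_n$ and in $A_n/f^j$. Hence
\[A_n[1/f]\cap(fg)^{-j}A_n=f^{-j}A_n .\]
An integral function on $\tube{X}$ is overconvergent if and only if, for some integer $C$, its reduction modulo $\pi^n$ lies in $f^{-Cn}A_n$ for all $n$. The same holds for $X'$ and $fg$. This proves the lemma for $\cG=\cO$. In general, on an affinoid neighbourhood of $\tube{X}$, $\cG$ is the kernel of a map of finite free modules, and we argue coordinatewise.
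\end{proof}

We can now prove our main theorem.

\begin{thm}\label{main}
Let $(\oX,\cM)$ be a fine log smooth variety over $(\Spec k,N)$, and let $X$ be an open subset containing $\Xv$.
\begin{enumerate}
\item Let $\Sigma$ be an admissible system. Restriction is an equivalence between
\begin{itemize}
\item the $\nu$-reflexive convergent log isocrystals on $\oX$ with exponents in $\Sigma$, and
\item the $\nu$-reflexive overconvergent log isocrystals $\cE$ on $(X,\oX)$ which have exponents in $\Sigma$ on $X$ and are $\Sigma$-unipotent in codimension one.
\end{itemize}
If all $H_x$ are saturated, the extension of $\cE$ is locally free if and only if $c(\lambda)=0$ in $\Cl(H_x)$ for all $x$ and all $\lambda\in\Exp_x(\cE)$.
\item Assume that all $H_x$ are semi-saturated. Let $\cS$ be an admissible joint system, and put $\Sigma_{x,r}=\langle\cS_x,r\rangle$. Restriction is an equivalence between
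\begin{itemize}
\item the locally free convergent log isocrystals on $\oX$ with exponents in $\cS$, and
\item the locally free overconvergent log isocrystals $\cE$ on $(X,\oX)$ which have exponents in $\cS$ on $X$, are $\Sigma$-unipotent in codimension one, and satisfy $\Exp_x(\cE)\subseteq\cS_x\bmod L_x$ for all $x$.
\end{itemize}
\end{enumerate}
\end{thm}
\begin{proof}
Suppose first that $X=\Xv$. Work on a frame, over a finite Galois extension of $K$ as in Lemma \ref{model}. Any two objects involve only finite subsets of the $\Sigma_r$ and of $\cS_x$, so Section 2 applies. By Lemma \ref{realize} and Propositions \ref{shiho} and \ref{interior}, the isocrystals which are $\Sigma$-unipotent in codimension one embed fully faithfully in the regular modules. By Propositions \ref{boundary} and \ref{transfer}, regular modules are equivalent to the first category in (1). This proves the equivalence (1) on the frame. Proposition \ref{semi} and Remark \ref{readoff}(2) give (2) in the same way. The criterion for local freeness follows from Proposition \ref{boundary} and Remark \ref{readoff}(2).

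The conditions on convergent log isocrystals are Galois invariant and \'etale local. So full faithfulness descends to $K$, and it holds on every scheme \'etale over $\oX$. The Galois and \'etale descent data of $\cE$ therefore extend uniquely to the local extensions. This proves the theorem for $X=\Xv$.

Now let $X$ be arbitrary, and let $\cE$ lie in the second category of (1) or (2). Its restriction to $(\Xv,\oX)$ has an extension $\overline{\cE}$ to $\oX$. By full faithfulness for the pair $(\Xv,X)$, the given isomorphism extends to an isomorphism $\overline{\cE}|_X\cong\cE|_X$ of convergent log isocrystals. Apply Lemma \ref{hartogs} to the sheaves of homomorphisms on the normalization. It shows that this isomorphism and its inverse extend there to a neighbourhood of $\tube{X}$.

In case (2), we obtain a section of $\nu_*\nu^*\cG$, where $\cG$ is the sheaf of homomorphisms on $P_K$. Its image in $\nu_*\nu^*\cG/\cG$ vanishes on $\tube{X}$, hence nearby, so it is a section of $\cG$. In both cases the extended maps are horizontal and mutually inverse near $\tube{X}$, because they are so on $\tube{X}$. So $\overline{\cE}$ extends $\cE$.

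Finally, restriction from $(X,\oX)$ to $(\Xv,\oX)$ is faithful on torsion-free objects, by Lemma \ref{convex}(1) applied to the frames of $X$. Full faithfulness for $X$ therefore follows from full faithfulness for $\Xv$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The theorem shows that the condition of Definition \ref{codimone} holds for all frames once it holds for one covering family. By Proposition \ref{boundary}, $\Exp_x(\cE)$ is then also independent of the frame. The theorem for $(\Xv,X)$ shows that both monodromy conditions are automatic at points of $X$.
\item In the situation of \cite[\S3.5]{Kas}, we have $X=\Xv$, and $H_x=\overline{\cM}_{1,x}$ is semi-saturated. The polyhedron $\Pi$ is the product of a polytope and a cone. The stalks of the sheaf $\cS$ used there form an admissible joint system. The $\cS$-unipotence assumed there gives Definition \ref{codimone} at the facets of $H_x$, and it gives the condition on $\Exp_x$ by Remark \ref{readoff}(1). So Theorem \ref{main}(2) contains Kasaura's theorem.
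\item If the $H_x$ are free, then $\Cl(H_x)=0$ and the extension in Theorem \ref{main}(1) is always locally free. This covers the extension theorems of \cite{Ked}, \cite{Shi} and \cite{DP}. It also covers non-split examples, such as the special fibre of $xy=\pi z$ with its toric log structure.
\end{enumerate}
\end{rem}

We next determine when codimension one suffices for a locally free extension. Points with empty tube have no joint exponents and play no role. There are no such points if the frames are flat over $\V$, for instance if $N=0$ or $N=\N$.

\begin{cor}\label{sharp}
In Theorem \ref{main}(2), let $X=\Xv$. The following are equivalent.
\begin{enumerate}
\item The condition on $\Exp_x$ can be omitted, on every variety \'etale over $\oX$.
\item For every $x$ with non-empty tube, every weight in $L_x\otimes\Z_p$ lies in $\cS_x+L_x$.
\end{enumerate}
For $\cS=\{0\}$, that is, for nilpotent residues, they hold if and only if the groups $\Cl(H_x)$ at these points have no torsion prime to $p$.
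\end{cor}
\begin{proof}
(2) implies (1) by Lemma \ref{joint}. Conversely, let $\lambda\in L_x\otimes\Z_p$ be a weight. On a frame centred at $x$, lift it to $\tilde\lambda\in L\otimes\Z_p$. The module $\cO$ with the operators $\partial_w+\langle\tilde\lambda,w\rangle$ is convergent. Its restriction to the vertical locus is $\Sigma$-unipotent in codimension one. If the tube of $x$ is non-empty, then $x$ is the image of a point of $\fD_{\sigma,k}$. By flatness, some point of $D_\sigma$ specializes to $x$. So the class of $\lambda$ is a joint exponent at $x$, and (1) implies (2). The last assertion is Lemma \ref{class}(3).
\end{proof}

For the cone $xy=zw$ the class group is $\Z$, so unipotence in codimension one suffices. For $xy=z^n$ it is $\Z/n\Z$, so it suffices if and only if $n$ is a power of $p$. Kasaura's example is the case $n=2\neq p$. There the canonical extension exists and is the non-trivial reflexive module of rank one.

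The exponents need not be prescribed, or assumed compatible, in advance.

\begin{cor}\label{robba}
Let $(\oX,\cM)$ be fine and log smooth, and let $S\subseteq\Z_p$ be a set of representatives of $\Z_p/\Z$. Let $\cE$ be an overconvergent log isocrystal on $(\Xv,\oX)$. Assume that every $E_\eta$ satisfies the Robba condition and has exponents with non-Liouville differences. Then $\cE$ has a unique $\nu$-reflexive convergent extension whose exponents at each point of each $D_r^\circ$ form an admissible subset of $S$.
\end{cor}
\begin{proof}
It suffices to prove existence and uniqueness near each point of a toric model. Replace $\Pi$ by the face whose orbit contains the image of this point. Orbit closures are normal, so after shrinking $\fY$ all strata are irreducible and non-empty. Then $\tau$ is surjective, and each unbounded edge $\ell$ carries a single point $\eta$. By the Fuchs theorem, $E_\eta$ is unipotent with respect to a smallest admissible set $S_\ell\subseteq S$.

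We show that $S_\ell=S_{\ell'}$ if $\ell$ and $\ell'$ have the same direction $r$. Step 1 of the proof of Proposition \ref{interior} treats each edge separately. So $\gamma=0$ on a connected open set $\Omega\supseteq\Pb$. By Proposition \ref{gen} for $F=\Pi$, the module $E$ is $r$-Fuchsian with respect to $S_{\ell'}$ on $\Omega\cap\ri\Pi$. By the same proposition for $F=\ell$, it is Fuchsian with respect to $S_\ell$ on a box neighbourhood $\Delta\times J$ of a point of $\ell$. Let $\xi\in S_\ell$. The module $W_\xi$ has positive rank everywhere on $D_r(\ell/r)$, hence on $D_r(\Delta)$ if $\Delta$ is small. So $\xi$ is the weight of a non-zero section on a small box in $\Omega\cap\ri\Pi$. Thus $\xi\in S_{\ell'}$.

Let $\Sigma_r$ be this common set. Propositions \ref{interior} and \ref{boundary} give an extension. Let $\cF$ be any extension as in the statement. Apply Proposition \ref{transfer} to the part of $\fY$ over $\fT_\ell$. It shows that the exponents of $\cF$ on $D_r(\ell/r)$ form the set $S_\ell$. Every component of $D_r^\circ$ meets one of these affinoids, so $\cF$ has exponents in $\Sigma$. Uniqueness now follows from Propositions \ref{transfer} and \ref{interior}.
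\end{proof}

\begin{rem}
Semi-saturatedness cannot be omitted from Theorem \ref{main}(2). Suppose that $x$ has non-empty tube and that $H_x^{\gp}$ has a non-zero torsion element. On a frame centred at $x$, lift it to $q\in Q^{\gp}$. The modules $(\cO,d+d\log q)$ and $(\cO,d)$ are convergent and have zero exponents. Multiplication by $q$ is an isomorphism between their restrictions to $Y^\circ$. But $q\notin N^{-1}Q$, because $H_x$ is sharp. So the function $q$ is not regular along the closed stratum of $P_K$, and the restriction functor is not full.
\end{rem}

\end{document}
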